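\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{protocol}{Protocol}
\newcommand{\ecc}{\mathsf{ecc}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Con}{C_{\mathrm{on}}}

\title{Optimal-Rate Error-Correcting Codes\\ with a Constant Number of Feedback Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noiseless feedback raises the fraction of adversarial bit flips that a code can correct from $\frac14$ to $\frac13$, and Berlekamp and Zigangirov found the optimal rate when every received bit is fed back. Gupta, Guruswami and Zhang showed that deterministic codes for $k$-bit messages need $\Theta(\log k)$ bits of feedback to approach $\frac13$, and asked how much feedback randomized codes need.

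\smallskip
We show that a \emph{constant} number of bits suffices, and that it already gives the entire benefit of full feedback. Over every alphabet and for all fractions of errors and erasures, $O_\epsilon(\log\frac1\delta)$ bits of feedback bring the rate within $\epsilon$ of the capacity with unlimited feedback, with failure probability $\delta$. The parties share no randomness, and the adversary is computationally unbounded, knows the message, and sees all communication as it happens.

\smallskip
We also determine the feedback needed to correct a $\frac13-\epsilon$ fraction of bit flips at every failure probability. It is $\Theta_\epsilon(\log\min\{k,\log\frac1\delta\})$ bits, and a polynomial-time code attains this.
\end{abstract}

\section{Introduction}

Alice wants to send Bob a $k$-bit message using $n$ bits, while an adversary, Eve, flips up to $\tau n$ of them. If Bob stays silent, no code with many messages survives $\tau>\frac14$~\cite{Plo60}. If he noiselessly reports every bit he receives, the threshold becomes $\frac13$~\cite{Ber64}, and the best rate is known for every $\tau$~\cite{Ber64,Zig76}. The price is a perfect reverse link that carries as much traffic as the forward one.

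Haeupler, Kamath and Velingker~\cite{HKV15} asked how much of this feedback is needed. Gupta, Guruswami and Zhang~\cite{GGZ23} proved that deterministic codes reach $\tau=\frac13-\epsilon$, at some positive rate, with $O_\epsilon(\log k)$ bits of feedback, and cannot pass $\frac14$ with $o(\log k)$ bits. Two questions remain, the first of which is posed in their paper.
\begin{enumerate}[itemsep=0pt]
\item How many bits of feedback does a \emph{randomized} code need?
\item How much \emph{rate} is lost by using so little feedback?
\end{enumerate}

\noindent\textbf{How many bits?}
A shared secret key makes feedback unnecessary~\cite{Lan04}, so the question concerns private randomness. There is a good reason to expect the answer to remain $\log k$. Bob uses feedback to point at particular candidate messages, and even testing two $k$-bit strings for equality takes $\Omega(\log k)$ bits with private randomness~\cite{KN97}. Alice could supply those bits, but everything she says passes through Eve. We show that nevertheless the amount of feedback need not depend on $k$ at all.

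\medskip\noindent\textbf{How much rate?}
An arbitrarily small amount. A constant number of bits comes as close as desired to the whole Berlekamp--Zigangirov curve, and to the capacity with unlimited feedback over every alphabet.

\subsection{Our Results}

Let $H_q(\sigma)=\sigma\log_q(q-1)-\sigma\log_q\sigma-(1-\sigma)\log_q(1-\sigma)$. Put $(\sigma_2,\theta_2)=(\frac{3-\sqrt5}4,\frac13)$, and $(\sigma_q,\theta_q)=(\frac1q,\frac12)$ for $q\ge3$. Define
\[
C_q(\tau)=\begin{cases}
1-H_q(\tau) & 0\le\tau\le\sigma_q,\\[2pt]
\frac{\theta_q-\tau}{\theta_q-\sigma_q}\,\bigl(1-H_q(\sigma_q)\bigr) & \sigma_q\le\tau\le\theta_q,\\[2pt]
0&\tau\ge\theta_q,
\end{cases}
\qquad
C_q(\tau,\eta)=(1-\eta)\,C_q\Bigl(\frac{\tau}{1-\eta}\Bigr)
\]
for $\eta\in[0,1)$. The function $C_2(\tau)$ is the Berlekamp--Zigangirov capacity. Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $q\ge2$, $\tau$, $\eta$ and $0<\epsilon<C_q(\tau,\eta)$. There is $c>0$ such that, for all large $n$ and all $\delta\in[2^{-cn},\frac12]$, some $q$-ary feedback code of length $n$ and rate at least $C_q(\tau,\eta)-\epsilon$ corrects $\tau n$ errors and $\eta n$ erasures with failure probability $\delta$, using $O(\log\frac1\delta)$ bits of feedback in $O(1)$ rounds. The implied constants depend only on $q,\tau,\eta,\epsilon$.
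\end{theorem}

No amount of feedback gives a higher rate. To state the converse in full, let $\Con(\tau)$ be the capacity of binary randomized codes against $\tau n$ errors with no feedback and vanishing failure probability. By~\cite{DJLS13,CJL15}, it is zero for $\tau\ge\frac14$, and otherwise
\begin{equation}\label{eq:con}
\Con(\tau)=\min_{0\le\bar\tau\le\tau}\alpha\bigl(1-H_2(\bar\tau/\alpha)\bigr),\qquad\text{where }\alpha=1-4(\tau-\bar\tau).
\end{equation}

\begin{theorem}\label{thm:converse}
The failure probability of codes of rate at least $R$ stays bounded away from $0$ as $n\to\infty$ in each of the following cases.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item There are $\tau n$ errors and $\eta n$ erasures, feedback is unlimited, and $R>C_q(\tau,\eta)$.
\item The code is binary, there are $\tau n$ errors, the number of feedback bits is bounded, and $R>\Con(\tau)$.
\end{enumerate}
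\end{theorem}

Together, these results show that the effect of feedback on capacity is all or nothing.

\begin{corollary}
With $\zeta(n)$ bits of feedback and vanishing failure probability, the capacity of binary codes against $\tau n$ errors is $\Con(\tau)$ if $\zeta$ is bounded, and $C_2(\tau)$ if $\zeta(n)\to\infty$, however slowly.
\end{corollary}

If we ask for optimal resilience without optimal rate, we can find the exact order of the feedback for every $\delta$, with an efficient code.

\begin{theorem}\label{thm:efficient}
For all $\epsilon>0$, $k\ge2$ and $\delta\le\frac14$, some binary feedback code for $k$-bit messages corrects a $\frac13-\epsilon$ fraction of errors with failure probability $\delta$, using $O_\epsilon(\log\min\{k,\log\frac1\delta\})$ bits of feedback in $O_\epsilon(1)$ rounds. Both parties run in time polynomial in $k$. The length is $O_\epsilon(k\log k)$, and it is $O_\epsilon(k)$ if $\delta\le1/k$.
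\end{theorem}

\begin{theorem}\label{thm:bits}
A binary feedback code of any length for $k$-bit messages that corrects a $\frac14+\epsilon$ fraction of errors with failure probability $\delta\le\frac14$ uses at least $\frac12\log\min\{k,\log\frac1\delta\}-O_\epsilon(1)$ bits of feedback.
\end{theorem}

The codes of Theorem~\ref{thm:main} come from a random construction, and we do not give an efficient decoder for them. We also leave open whether their $\log\frac1\delta$ can be lowered to $\log\log\frac1\delta$.

\subsection{Related Works}

\subsubsection{Limited Feedback}
The randomized codes of~\cite{HKV15} approach resilience $\frac13$ when the feedback is any constant fraction of $n$. Joshi et al.~\cite{JPZBJ22} study partial feedback over larger alphabets and prove converse bounds for privately randomized codes. Braverman et al.~\cite{BEKSZ25} limit the number of rounds instead of the number of bits. For $q\ge3$, the function $C_q(\tau)$ is the upper bound of Ahlswede, Deppe and Lebedev~\cite{ADL06} for deterministic codes with full feedback.

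Ruzomberka et al.~\cite{RJLP23} study deterministic codes with $O(1)$ bits of feedback. In the binary case the capacity they report is $\Con(\tau)$, which falls below $C_2(\tau)$ at $\tau\approx0.08$ and vanishes at $\frac14$. To our knowledge, no earlier code passes $\frac14$ with $o(\log k)$ bits of feedback, or attains all of $C_2$ with $o(n)$ bits.

Our closest starting point is~\cite{GGZ23}. As they do, we use the coin game of Spencer and Winkler~\cite{SW92}. We borrow their idea of a potential on pairs of coins, their three transmission strategies in Section~\ref{sec:efficient}, and their Ramsey argument in Section~\ref{sec:lower}.

\subsubsection{Online Channels and Authentication}
Chen, Jaggi and Langberg~\cite{CJL15} achieve~\eqref{eq:con} by injecting fresh randomness into successive blocks of a random code, as we also do. Our converse adapts the babble-and-push attack of Dey et al.~\cite{DJLS13}, which~\cite{RJLP23} combined with Ramsey's theorem for deterministic codes. Pruning a decoded list with a short hash appears in~\cite{Gur03,Lan04}.

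Gemmell and Naor~\cite{GN93} and Naor, Segev and Smith~\cite{NSS06} authenticate a long message by hashing it repeatedly, until only $O(\log\frac1\delta)$ bits must be compared. Their protocols are interactive and rely on the adversary committing to a value at every step. Section~\ref{sec:names} gives a one-way form of repeated hashing that works even when the adversary skips most steps, at times of her choosing, and commits only to a list in the others.

\section{Technical Overview}

\subsection{Names}
Bob must be able to say ``if you hold $x'$, do this'' in a constant number of bits. He cannot choose a hash function, since its seed has $\log k$ bits. So Alice chooses a seed $s$ and transmits it. If Eve is already committed to a false message $x'$, then any pair $(s',h_{s'}(x'))$ she forges is very likely to differ from $(s,h_s(x))$: either the seeds differ or the values do. This shrinks $k$ bits to $O(\log k)$, and repeating it shrinks them to a constant.

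The difficulty is that the chain has an unbounded number of links, so Eve can afford to destroy some. Bob cannot afford to say which. We therefore run each level of hashing on its own grid of times, with long hashes on fine grids and short hashes on coarse ones. Every hash covers all earlier hashes of the next finer level. Passing a discrepancy up one level wastes only two grid cells' worth of the times at which Eve is committed, and these losses form a geometric series. The coarsest hashes are Alice's \emph{name}.

\subsection{A Coin Game at Capacity}
Until Bob calls her name, Alice sends a random codeword that depends on her message and her seeds. Once he calls it, she takes one of a constant number of coins, and from then on sends whatever symbol Bob assigns to that coin. The position of a coin tracks the number of errors its holder would have suffered.

The exponentially many uncalled senders are represented by \emph{blank} coins, which share one position. By a volume bound, only a constant number of messages can have suffered far fewer errors than this position indicates. If Alice holds such a message, then either the noise in the next round keeps pace with the blank coins or Bob learns her name.

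Bob wins if all coins but one advance far enough. This requires the uncalled senders to avoid, by just the right amount, the symbols assigned to the likeliest coins. Bob arranges it by choosing the symbol distribution of the random code in each round, which again costs a constant number of bits.

\subsection{Lower Bounds}
Eve first adds random noise and then samples other senders consistent with the transcript. For the remaining symbols she keeps the received word close to two of the senders. With little feedback, Ramsey's theorem lets her do so at error rate about $\frac14$.

\section{Preliminaries and Definitions}

\paragraph{Notation.}
Logarithms are to base $2$ unless marked, and $[N]=\{1,\dots,N\}$. The alphabet is $\Sigma=\{0,\dots,q-1\}$, and $\bot$ denotes an erasure. We write $\Delta(u,y)$ for the number of unerased positions of $y$ at which $u$ and $y$ differ.

\subsection{Randomized Codes with Feedback}

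\begin{definition}
In a \emph{feedback code} of length $n$, Alice holds $x\in\cM$ and sends $n$ symbols. At fixed times, Bob noiselessly sends her fixed numbers of bits. At the end he outputs a message. Each party may use private randomness. The \emph{rate} is $\frac1n\log_q|\cM|$.

Eve knows the code and $x$. She chooses each received symbol after seeing the symbol sent and all earlier communication in both directions. The code \emph{corrects $\tau n$ errors and $\eta n$ erasures with failure probability $\delta$} if, for every $x$ and every Eve who stays within these budgets, Bob outputs $x$ with probability at least $1-\delta$.
\end{definition}

This is the online adversary of~\cite{GGZ23}. In our constructions Bob is deterministic, and Eve may even see each of Alice's random bits as soon as it is drawn.

\subsection{List Decoding and Ramsey Numbers}

\begin{theorem}[{\cite[Theorem 3.2]{GGZ23}}]\label{thm:ecc}
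For every $\gamma>0$ there is $L$ such that, for every $K$, there is a code $\ecc:\{0,1\}^K\to\{0,1\}^b$ with $b=O_\gamma(K)$ and the following properties. Its codewords have distance at least $(1-\gamma)b/2$ from each other, from $0^b$ and from $1^b$. Every word has at most $L$ codewords within distance $(1-\gamma)b/2$. Encoding, and listing these codewords, take polynomial time.
\end{theorem}

\begin{theorem}[\cite{ES35}]\label{thm:ramsey}
For $\ell,t\ge2$, every $\ell$-coloring of the edges of the complete graph on $\ell^{t\ell}$ vertices has a monochromatic clique on $t$ vertices.
\end{theorem}

\subsection{The Coin Game}

At least two and at most $N$ coins start at position $0$. In each of $T$ rounds, coin $i$ advances by some $d_i\in[0,m]$. The next lemma is the exponential weights argument~\cite{LW94}, applied to pairs.

\begin{lemma}\label{lem:coins}
Before each round one can compute, from the current positions $p_i$, weights $a_i\in[0,\frac12]$ that sum to $1$ and satisfy $a_i\ge a_j$ whenever $p_i\le p_j$, so that the following holds. Let $D_u$ be the value of $\sum_ia_id_i$ in round $u$. After any $t\le T$ rounds, every two coins $i\ne j$ satisfy
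\[
\frac{p_i+p_j}2\ \ge\ \sum_{u\le t}D_u-2m\sqrt{T\ln N}.
\]
In particular, the right side is a lower bound on the second smallest position.
\end{lemma}

\begin{proof}
Let $\beta=2\sqrt{(\ln N)/T}$ and $\Psi=\sum_{i<j}e^{-\beta(p_i+p_j)/(2m)}$. Draw a pair with probability proportional to its term, and let $a_i$ be half the probability that it contains $i$. These weights have the stated properties. Since $e^{-s}\le1-s+s^2/2$ for $s\ge0$, round $u$ multiplies $\Psi$ by
\[
\E\, e^{-\beta(d_i+d_j)/(2m)}\le1-\beta D_u/m+\beta^2/2\le e^{-\beta D_u/m+\beta^2/2}.
\]
Initially $\Psi\le N^2$, and each term is at most $\Psi$. Taking logarithms gives the claim, because $\beta T/2+2(\ln N)/\beta=2\sqrt{T\ln N}$.
\end{proof}

\section{Names of Constant Length}\label{sec:names}

In a \emph{naming session}, Alice holds a label $w\in\{0,1\}^K$, and there are $J$ steps. In step $j$, an adversary who knows $w$ and $r_{<j}=(r_1,\dots,r_{j-1})$ publishes a list $\Lambda_j$ of at most $L$ \emph{histories}, which are pairs $(w',r'_{<j})$ of the same format as $(w,r_{<j})$. After that, Alice draws a uniformly random string $r_j$ of prescribed length.

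At the end Alice computes a \emph{name} $\nu$ from $(w,r_1,\dots,r_J)$. Bob, who sees only the lists, computes a set of \emph{calls} $(w',\pi)$. A call \emph{matches} if the string $\pi$ is a prefix of $\nu$.

\begin{theorem}\label{thm:names}
For all $\gamma\in(0,1)$ and $L\ge1$ there is an integer $A=A(\gamma,L)$ such that, for all $K\ge2$ and $\delta\le\frac12$, there is a polynomial-time naming scheme with the following properties.
\begin{itemize}[itemsep=0pt]
\item \textbf{Completeness:} If $(w,r_{<j})\in\Lambda_j$ for at least $\gamma J$ values of $j$, then some call with label $w$ matches.
\item \textbf{Soundness:} With probability at least $1-\delta$, every matching call has label $w$.
\item \textbf{Size:} There are at most $A$ calls. The name has a fixed length, at most $A\log\frac1\delta$, and no called string is longer. Also $J\le A(1+\log K/\log\frac1\delta)$, and Alice draws at most $A(\log\frac1\delta+\log^2K)$ random bits.
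\end{itemize}
\end{theorem}

\subsection{Construction}

Set $B=\lceil6/\gamma\rceil$ and $\ell=\lceil\log(128LB^3/\delta)\rceil$, and let $B_i=2^iB$ and $\ell_i=2^i\ell$. Let $d\ge1$ be least with $2^{\ell_d}\ge K^2$, and let $J=B_d$. For $0\le i\le d$, split $[J]$ into $B_i$ equal intervals, the \emph{cells of level $i$}. Write $I'<I$ if $\max I'<\min I$.

\medskip\noindent\textbf{Alice's name.}
Each cell $I$ of level $i\ge1$ has its own uniformly random seed $s_I\in\mathbb F_{2^{\ell_i}}$. The string $r_j$ consists of the seeds of the cells that end at $j$. Going from level $d$ to level $0$, define for each cell $I$ of level $i$:
\begin{itemize}[itemsep=0pt]
\item its \emph{input} $u_I$. This is $w$ if $i=d$. Otherwise it is the concatenation, from left to right, of the fingerprints of all cells $I'<I$ of level $i+1$;
\item if $i\ge1$, its \emph{fingerprint} $\phi_I=(s_I,U_I(s_I))$. Here $U_I$ is the polynomial over $\mathbb F_{2^{\ell_i}}$ whose coefficients are the $\ell_i$-bit pieces of $u_I$, padded with zeros.
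\end{itemize}
The name $\nu$ is the concatenation of all fingerprints of level $1$. Thus $u_I$ is a prefix of $\nu$ whenever $I$ has level $0$.

The input $u_I$ is a function of $(w,r_{<\min I})$, and its length depends only on $I$. We write $u_I(h)$ and $\phi_I(h)$ for the values computed from another, sufficiently long, history $h$.

\medskip\noindent\textbf{Bob's calls.}
Let $I$ have level $i$. A history $(w',r'_{<\min I})$ is \emph{anchored in $I$} if at least $|I|/B_i$ of the lists $\Lambda_j$ with $j\in I$ contain it or an extension of it. A longer history is anchored in $I$ if its truncation to this length is.

Bob makes the call $(w',u_{I_0}(h))$ for every cell $I_0$ of level $0$ and every history $h=(w',r'_{<\min I_0})$ that is anchored in all cells of some chain
\[
I_d<I_{d-1}<\dots<I_1<I_0,\qquad I_i\text{ of level }i.
\]

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:names}]
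\emph{Size.} The lists in a cell $I$ of level $i$ have at most $L|I|$ entries. So at most $LB_i$ histories $(w',r'_{<\min I})$ are anchored in $I$, and there are at most $LB^2$ calls. The name has $8B\ell$ bits. Either $d=1$ or $2^d\ell<4\log K$. This gives the bounds on $J=2^dB$ and on the number $\sum_{i=1}^d4^iB\ell$ of random bits. A chain can be found, if one exists, by always taking the earliest available cell. Hence everything runs in polynomial time.

\smallskip\emph{Completeness.} Start with the at least $\gamma J$ steps whose lists contain the true history. Delete each step that lies in a cell, of any level, in which the true history is not anchored. Level $i$ causes at most $J/B_i$ deletions, so the remaining set $G$ has size at least $(\gamma-2/B)J\ge4J/B$. The true history is anchored in every cell that meets $G$.

Let $I_d$ be the first cell of level $d$ that meets $G$. Given $I_{i+1}$, let $I_i$ be the first cell of level $i$ that meets $G$ and satisfies $I_{i+1}<I_i$. Any point of $G$ between $I_{i+1}$ and $I_i$ lies in the level-$i$ cell containing $I_{i+1}$. If $I_i$ does not exist, the same is true of every point of $G$ after $I_{i+1}$. So if the process gets stuck, two cells from each level cover $G$, and $|G|\le\sum_{i=0}^d2J/B_i<4J/B$. This is a contradiction. The chain therefore exists, and Bob makes the matching call $(w,u_{I_0})$.

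\smallskip\emph{Soundness.} Say that a cell $I$ of level $i\ge1$ has a \emph{collision} if some history $h$ anchored in $I$ has $u_I(h)\ne u_I$, but the two corresponding polynomials agree at Alice's seed $s_I$. Both $u_I$ and the anchored histories $(w',r'_{<\min I})$ are determined once $\Lambda_{\max I}$ is published, which happens before $s_I$ is drawn.

For $i<d$, an input has at most $B_{i+1}\cdot2\ell_{i+1}=8B_i\ell_i$ bits, so the polynomials have degree less than $8B_i$. For $i=d$, their degree is less than $K\le2^{\ell_d/2}$. In both cases a given history causes a collision with probability at most $8B_i2^{-\ell_i/2}$. Since $2^{i-1}\ge i$, the probability of any collision is at most
\[
\sum_{i=1}^dB_i\cdot LB_i\cdot8B_i\,2^{-\ell_i/2}\le8LB^3\sum_{i\ge1}(8\cdot2^{-\ell})^i\le128LB^32^{-\ell}\le\delta.
\]

Suppose there is no collision. Consider a call that comes from a history $h$ with $w'\ne w$ and a chain $I_d<\dots<I_0$. Then $u_{I_d}(h)\ne u_{I_d}$. If $u_{I_i}(h)\ne u_{I_i}$ for some $i\ge1$, then $\phi_{I_i}(h)\ne\phi_{I_i}$, because either the seeds differ, or they agree and the values differ. This fingerprint occupies a fixed place in the input of $I_{i-1}$, so $u_{I_{i-1}}(h)\ne u_{I_{i-1}}$. By induction, $u_{I_0}(h)$ differs from $u_{I_0}$, which is the prefix of $\nu$ of the same length. The call does not match.
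\end{proof}

\section{Optimal Rate with Constant Feedback}\label{sec:capacity}

In this section we prove Theorem~\ref{thm:main}. By continuity of $C_q$ we may assume $\tau>0$. Write $\theta=\theta_q$ and $\sigma=\tau/(1-\eta)$, so that $0<\sigma<\theta$.

\subsection{Ingredients}

\subsubsection{The Speed of the Coins}
Let $\bar\sigma=\min\{\sigma,\sigma_q\}$, and set
\[
z=\frac{\bar\sigma}{(q-1)(1-\bar\sigma)},\qquad\lambda=\frac{1+(q-1)z}q,\qquad v=\log_z\lambda.
\]
Then $0<z\le z_q<1$, where $z_2=\sqrt5-2$ and $z_q=(q-1)^{-2}$ for $q\ge3$. As a function of $z$, the difference $\lambda-z^\theta$ is convex and vanishes at $z_q$ and at $1$. It is therefore nonnegative for $z\le z_q$. Hence $0<v\le\theta\le\frac12$, with $v=\theta$ when $\sigma\ge\sigma_q$. Substitution gives $(v-\bar\sigma)\log_q\frac1z=1-H_q(\bar\sigma)$, and so in both ranges of $\sigma$,
\[
C_q(\tau,\eta)=\bigl((1-\eta)v-\tau\bigr)\log_q\tfrac1z.
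\]
The code will have $q^k$ messages, where $k=\lceil(C_q(\tau,\eta)-\epsilon)n\rceil$. Define $\kappa$ by $z^\kappa=q^{-k}$, and let $\gamma=\epsilon/(10\log_q\frac1z)<1$. Then
\begin{equation}\label{eq:slack}
(1-\eta)vn\ge\tau n+\kappa+10\gamma n-O(1).
\end{equation}

For a distribution $P$ on $\Sigma$, define
\[
g_P(y)=\log_z\bigl(z+(1-z)P(y)\bigr)\in[0,1]\quad(y\in\Sigma),\qquad g_P(\bot)=0,
\]
and extend $g_P$ to strings by summing over symbols. For one symbol $X\sim P$ we have $\E z^{\Delta(X,y)}=z^{g_P(y)}$. So if a string $X$ has independent symbols $X_i\sim P_i$, Markov's inequality gives
\begin{equation}\label{eq:markov}
\Pr\Bigl[\Delta(X,y)\le\sum_ig_{P_i}(y_i)-u\Bigr]\le z^u.
\end{equation}

The next lemma lets Bob force weighted speed $v$. In it, $a_0$ stands for the total weight of the blank coins.

\begin{lemma}\label{lem:step}
Let $a_0,a_1,\dots$ be finitely many nonnegative weights with sum $1$, where $a_i\le\frac12$ for $i\ge1$. There are a distribution $P$ and symbols $\xi_i$ such that, for every $y\in\Sigma$,
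\begin{equation}\label{eq:step}
a_0\,g_P(y)+\sum_{i\ge1}a_i\,\Delta(\xi_i,y)\ge v.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Case 1: $a_0\le1-\theta$.} Put each index, including $0$, in its own group. Repeatedly merge the two lightest groups until at most $\min\{q,3\}$ remain. The two lightest of at least three groups weigh at most $\frac23$, and the two lightest of at least four weigh at most $\frac12$. So no group ever weighs more than $1-\theta$. Give the groups distinct symbols, and let $P$ be the point mass at the symbol $\xi_0$ of index $0$. Then $g_P(y)=\Delta(\xi_0,y)$, and the left side of~\eqref{eq:step} is at least $\theta\ge v$.

\smallskip\emph{Case 2: $a_0>1-\theta$.} Let $a=1-a_0$, and take $\xi_i=0$ for all $i\ge1$. Now~\eqref{eq:step} says that $z+(1-z)P(y)\le W_y$, where $W_0=z^{v/a_0}$ and $W_y=z^{(v-a)/a_0}$ for $y\ne0$. Since $v\le\frac12<a_0$, every $W_y$ is at least $z$. By the AM--GM inequality and $v\le1-\frac1q$,
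\[
\frac1q\sum_yW_y\ge z^{(v-a(1-1/q))/a_0}\ge z^v=\lambda.
\]
The numbers $(W_y-z)/(1-z)$ are thus nonnegative, and their sum is at least $q(\lambda-z)/(1-z)=1$. Scale them down to obtain $P$.
\end{proof}

By compactness we may fix a finite set $\cP$ of distributions, depending only on $q,z,\gamma$, such that Lemma~\ref{lem:step} holds with $P\in\cP$ and $v-\gamma$ in place of $v$.

\subsubsection{The Codebook}
Choose an integer $L$ with $z^{\gamma L/2}\le\frac1{2(q+1)}$, and let $A=A(\gamma,L^2)$. Choose $T$ so that $N=AT+2$ satisfies $2\sqrt{(\ln N)/T}\le\gamma$. None of these constants depends on $n$ or $\delta$.

We use Theorem~\ref{thm:names} with list size $L^2$, error $\delta/T$, and labels of $\lceil\log(2q^k)\rceil$ bits. Say it has $J$ steps and uses $s$ random bits. The protocol has $T$ rounds. Each round has $J$ blocks of length $b=\lfloor n/(TJ)\rfloor$, and so has length $m=Jb\le\gamma n/2$. The $O(\log n)$ leftover symbols are ignored. Since $sJ=O(\log\frac1\delta+\log^3n)$, for small enough $c$ and large $n$ we have
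\begin{equation}\label{eq:seeds}
2^s\le z^{-\gamma b/2},\qquad\text{and hence}\qquad2^{sT}\le z^{-\gamma n/2}.
\end{equation}

A \emph{codebook} contains a word $X_{t,P,j}(x,r_{<j})\in\Sigma^b$ for every round $t$, distribution $P\in\cP$, step $j$ and history $(x,r_{<j})$. Fix $P_1,\dots,P_t\in\cP$. A message $x$, together with random strings for each of the first $t$ rounds, then determines a word of length $tm$, which we call an \emph{encoding} of $x$. Given also received words $y^1,\dots,y^t$ of length $m$, let $S_t$ be the set of messages that have an encoding within distance
\[
\sum_{u\le t}g_{P_u}(y^u)-\kappa-\gamma n
\]
of $y^1\cdots y^t$. In particular $S_0=\emptyset$.

\begin{lemma}\label{lem:book}
For large $n$ there is a codebook with $q^k$ messages such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $|S_t|\le L$ for all $t$, all distributions and all received words;
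\item for all $x,t,P,j$ and $y\in(\Sigma\cup\{\bot\})^b$, at most $L$ values of $r_{<j}$ satisfy
\begin{equation}\label{eq:block}
\Delta\bigl(X_{t,P,j}(x,r_{<j}),y\bigr)\le g_P(y)-\gamma b.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $2q^k$ messages, and draw every symbol of every $X_{t,P,j}(x,r_{<j})$ independently from $P$.

For (i), fix $t$, the distributions and the received words. A message has at most $2^{sT}$ encodings. By~\eqref{eq:markov} and~\eqref{eq:seeds}, it lies in $S_t$ with probability at most $q^{-k}z^{\gamma n/2}$, independently of the other messages. So
\[
\Pr[|S_t|\ge L]\le(2z^{\gamma n/2})^L\le2^L(2(q+1))^{-n}.
\]
There are at most $T|\cP|^T(q+1)^n$ choices to consider, so (i) holds with probability $1-o(1)$.

For (ii), fix $x,t,P,j,y$. In the same way, $L$ values of $r_{<j}$ satisfy~\eqref{eq:block} with probability at most $(2^sz^{\gamma b})^L\le(2(q+1))^{-b}$. A given $x$ therefore violates (ii) with probability at most $T|\cP|J2^{-b}=o(1)$. Take a codebook that satisfies (i) and in which at least half of the messages satisfy (ii), and keep $q^k$ of those messages.
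\end{proof}

\subsection{Statement of the Protocol}

\begin{protocol}\label{prot:main}
Bob has $N$ coins, initially all blank and at position $0$. He \emph{issues} a coin by writing a call on it. Alice initially holds no coin. Round $t=1,\dots,T$ runs as follows.
\begin{itemize}
\item \textbf{Bob's feedback.} Bob computes the weights of Lemma~\ref{lem:coins}, and lets $a_0$ be the total weight of the blank coins. He picks $P_t\in\cP$, and a symbol $\xi_i$ for each issued coin, so that~\eqref{eq:step} holds with $v-\gamma$ in place of $v$. He sends $P_t$, the symbols $\xi_i$, and the index and string $\pi$ of each coin issued in round $t-1$, padded to a fixed length. He does not send the labels.

\item \textbf{Alice's message.} If Alice holds no coin and one of these strings is a prefix of her name from round $t-1$, she takes the first such coin and keeps it for good.

If she now holds coin $i$, she sends $\xi_i$ repeated $m$ times. Otherwise she runs a fresh naming session with label $x$. In step $j$ she sends $X_{t,P_t,j}(x,r_{<j})$ and then draws $r_j$.

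\item \textbf{Bob's update.} Bob receives $y^t$. He advances each issued coin $i$ by $\Delta(\xi_i^m,y^t)$, and each blank coin by $g_{P_t}(y^t)$. He lets $\Lambda_j$ consist of the histories $(x',r'_{<j})$ with $x'\in S_{t-1}$ that satisfy~\eqref{eq:block} for $P=P_t$ and the $j$th block of $y^t$. He computes the calls for these lists and writes each on its own blank coin, leaving its position unchanged.
\end{itemize}
At the end Bob outputs the label on the lowest coin, or an arbitrary message if that coin is blank.
\end{protocol}

\subsection{Analysis}

By Lemma~\ref{lem:book}, $|\Lambda_j|\le L^2$. So at most $A$ coins are issued per round, and at least two coins stay blank throughout. After round $t$ the blank coins are at $p_*(t)=\sum_{u\le t}g_{P_u}(y^u)$. Let $e_t$ be the number of errors in the first $t$ rounds, and let $t^*\ge1$ be the last round in which Alice transmits without a coin.

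\begin{lemma}\label{lem:errors}
In every execution, $e_{t^*}\ge p_*(t^*)-\kappa-4\gamma n$.
\end{lemma}

\begin{proof}
We show by induction that, for $0\le t<t^*$,
\begin{equation}\label{eq:induct}
e_t\ge p_*(t)-\kappa-\gamma n-m-2\gamma mt.
\end{equation}
This is clear for $t=0$, so let $1\le t<t^*$. Everything Alice has sent so far is an encoding of $x$. If $x\notin S_{t-1}$, then $e_{t-1}>p_*(t-1)-\kappa-\gamma n$, and~\eqref{eq:induct} follows from $p_*(t)\le p_*(t-1)+m$.

Suppose instead that $x\in S_{t-1}$. Alice has no coin in round $t+1$, so no call of round $t$ matched. By completeness, fewer than $\gamma J$ of the blocks she sent in round $t$ satisfy~\eqref{eq:block}. These blocks contribute at most $\gamma m$ to $g_{P_t}(y^t)$. Every other received block $y$ contains more than $g_{P_t}(y)-\gamma b$ errors. So $e_t-e_{t-1}\ge g_{P_t}(y^t)-2\gamma m$, and~\eqref{eq:induct} follows from the induction hypothesis.

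Finally, $e_{t^*}\ge e_{t^*-1}\ge p_*(t^*)-\kappa-3\gamma n-2m$, and $2m\le\gamma n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each of the $T$ rounds, Bob sends at most $A$ strings of length at most $A\log(T/\delta)$, and $O(1)$ further bits. This is $O(\log\frac1\delta)$ bits in total.

Every unerased symbol contributes at least $v-\gamma$ to the weighted move of its round, and at least $(1-\eta)n-O(\log n)$ symbols are unerased. By Lemma~\ref{lem:coins} and~\eqref{eq:slack}, the second smallest final position is at least
\[
(1-\eta)vn-2\gamma n-O(\log n)>\tau n+\kappa+4\gamma n.
\]
If $t^*=T$, Lemma~\ref{lem:errors} would put two blank coins at position at most $\tau n+\kappa+4\gamma n$. So $t^*<T$, and Alice takes a coin at position $p_*(t^*)$. From then on this coin advances by exactly the number of errors. By Lemma~\ref{lem:errors} it ends at position at most $\tau n+\kappa+4\gamma n$, so it is the unique lowest coin.

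Bob therefore fails only if, in some round in which Alice runs a session, a call with label $x'\ne x$ matches. Condition on everything before such a round, which fixes $S_{t-1}$ and $P_t$. The list $\Lambda_j$ is then determined by the $j$th received block, which Eve produces before $r_j$ is drawn. So the lists come from a legal adversary for the naming session. By soundness and a union bound over rounds, Bob fails with probability at most $T\cdot\delta/T=\delta$.
\end{proof}

\section{Optimal Feedback for Resilience \texorpdfstring{$\frac13$}{1/3}}\label{sec:efficient}

We now prove Theorem~\ref{thm:efficient}. If $\delta<2^{-k}$, we use the deterministic code of~\cite[Theorem 1.1]{GGZ23}. It is efficient, corrects a $\frac13-\epsilon$ fraction of errors, has length $O_\epsilon(k)$, and uses $O_\epsilon(\log k)$ bits of feedback in $O_\epsilon(1)$ rounds. So assume $\log\frac1\delta\le k$.

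Bob can no longer send whole names. He sends only positions at which the called names differ, so Alice may follow the instructions for a coin that is not hers. The three strategies of~\cite{GGZ23} cope with this, and we run them on names in place of messages.

\subsection{Ingredients}

Take $\gamma\le\min\{\epsilon,1\}/7$ with $1/\gamma$ an integer, and put $\rho=1-6\gamma$. Let $L$ be as in Theorem~\ref{thm:ecc}, and let $A=A(\gamma,3L)$. There are $1/\gamma$ \emph{chunks} of $T$ rounds each. Bob has $N=AT/\gamma+3$ coins, where $T$ is chosen so that $2\sqrt{(\ln N)/T}\le\gamma$.

\medskip\noindent\textbf{Sessions.}
In every round Alice runs a naming session with list size $3L$ and error $\gamma\delta/T$. Her label is $w=(x,H)$, where her \emph{record} $H$ is the concatenation of her names from all earlier rounds. Padded to a fixed length, a history has $O_\epsilon(k)$ bits. In step $j$ she computes $u=\ecc(w,r_{<j})\in\{0,1\}^b$ and sends one of the blocks
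\[
uuu,\qquad\mathbf0uu,\qquad\mathbf{100},\qquad\mathbf{111},\qquad\mathbf{000},
\]
where $\mathbf0=0^b$ and $\mathbf1=1^b$. Bob list decodes each third of the received block, and lets $\Lambda_j$ be the set of well-formed histories that he finds.

A round has length $m=3bJ$, and a chunk has length $M=Tm=\gamma n$. Note that $m\le\gamma M$. The bound on $J$ gives $n=O_\epsilon\bigl(k(1+\log k/\log\frac1\delta)\bigr)$, as required.

\medskip\noindent\textbf{Tags.}
A call $((x',H'),\pi)$ has \emph{message} $x'$ and \emph{tag} $H'\pi$. Tags from later rounds are at least as long as tags from earlier ones. At the end of each chunk, after moving the coins, Bob goes through the chunk's calls in order of tag length. He writes each on a blank coin, unless the tag of an issued coin is a prefix of its tag. The issued tags are therefore prefix-free, and at least three coins stay blank.

Alice \emph{owns} a coin if its tag is a prefix of her record. She owns at most one coin. By soundness, with probability at least $1-\delta$ any coin she ever owns has message $x$. By completeness, we have the following fact.
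\begin{quote}
$(*)$ If Alice owns no coin at the end of a chunk, then in each round of that chunk at least a fraction $(1-\gamma)^2/2\ge(1-2\gamma)/2$ of the bits in the copies of $u$ that she sent were flipped.
\end{quote}

\subsection{Statement of the Protocol}

\begin{protocol}\label{prot:efficient}
Before each chunk, Bob sends a decision tree that has one leaf for each issued coin and leads every record extending a tag to that tag's coin. To build it, he queries the first position at which the remaining tags do not all agree, and recurses. Alice evaluates the tree on her record and \emph{plays} the resulting coin, if there is one, throughout the chunk.

Let $p_1\le p_2\le p_3$ be the three smallest positions, and let $p_*\ge p_3$ be the position of the blank coins. Bob announces one of three strategies.

\medskip\noindent\textbf{Strategy 1: $p_3<n/3$ and $p_*\le p_3+M$.}
Alice sends $uuu$ in every block. Blank coins advance by $\rho M/2$. For each third $y$ of each received block, an issued coin advances by the smaller of $(1-\gamma)b/2$ and the distance from $y$ to the nearest codeword whose record extends the coin's tag. Bob computes this by list decoding.

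\medskip\noindent\textbf{Strategy 2: $p_3<n/3$ and $p_*>p_3+M$.}
The issued coins, of which there are at least three, play a separate $T$-round \emph{minigame} starting from position $0$. Before each round Bob ranks them by increasing minigame position and announces three groups: the first coin, the coins of even rank, and the rest. According to the group of the coin she plays, Alice sends $\mathbf0uu$, $\mathbf{100}$ or $\mathbf{111}$ in every block of the round.

Let $d_2$ and $d_3$ be the distances of the received round from $(\mathbf{100})^J$ and $(\mathbf{111})^J$, and let
\[
d_1=\max\bigl\{0,\ \tfrac23(1-\gamma)m-\min\{d_2,d_3\}\bigr\}.
\]
In the minigame, the coins of group $i$ advance by $d_i$. At the end of the chunk, each issued coin advances in the main game by its minigame position, and blank coins advance by $\rho M/3$.

\medskip\noindent\textbf{Strategy 3: $p_3\ge n/3$.}
The first time this happens, Bob fixes the two lowest coins for the rest of the protocol. Alice sends all zeros if she plays the first of them, and all ones otherwise. If both were already issued when he fixed them, they advance by the number of ones and of zeros received, respectively. There are no other moves.

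\medskip\noindent All feedback is padded to fixed lengths. At the end Bob outputs the message on the lowest coin, or an arbitrary message if that coin is blank.
\end{protocol}

\subsection{Analysis}

No coin advances by more than $M$ in a chunk. We begin with the minigame.

\begin{lemma}\label{lem:mini}
After $t$ rounds of the minigame, the average position of any two coins is at least $(1-\gamma)tm/3-\gamma M$. The minigame position of the coin Alice plays is at most the number of errors in those rounds.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ecc}, blocks sent by different groups are at distance at least $2(1-\gamma)b$. The second claim follows from the triangle inequality. Also, any two of $d_1,d_2,d_3$ sum to at least $\frac23(1-\gamma)m$.

The weights of Lemma~\ref{lem:coins} are nonincreasing in the rank. So the total weights $\alpha_i$ of the groups satisfy $\alpha_1\le\frac12$ and $\alpha_3\le\alpha_2\le\alpha_1+\alpha_3$, and all three are at most $\frac12$. Hence $\sum_i\alpha_id_i$ is at least the average of the two smallest $d_i$, which is at least $(1-\gamma)m/3$. Now apply Lemma~\ref{lem:coins}.
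\end{proof}

\begin{lemma}\label{lem:owner}
Suppose there are $e$ errors in total. If Alice owns a coin at the end, its position is at most $e+M$. Otherwise the blank coins are at position at most $e$.
\end{lemma}

\begin{proof}
Once Alice owns a coin she plays it, and under every strategy it advances by at most the number of errors. The chunk in which she acquires it accounts for the term $M$. It remains to show that, in a chunk at whose end she owns no coin, the number of errors is at least the move of the blank coins. This follows from $(*)$ for Strategy 1, and it is trivial for Strategy 3.

For Strategy 2, let $t<T$ be largest such that the coin she plays is not ranked first after $t$ rounds, with $t=0$ if there is no such value. By Lemma~\ref{lem:mini}, the first $t$ rounds contain at least $(1-\gamma)tm/3-\gamma M$ errors. In rounds $t+2,\dots,T$ she sends blocks $\mathbf0uu$, so by $(*)$ each of these rounds contains at least $(1-2\gamma)m/3$ errors. The total is at least $(1-2\gamma)(M-m)/3-\gamma M\ge\rho M/3$.
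\end{proof}

\begin{lemma}\label{lem:three}
After $t$ chunks, none of which uses Strategy 3,
\[
p_1+p_2+p_*\ge\rho tM\qquad\text{and}\qquad p_1+p_2+p_3\ge\rho tM-2M.
\]
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being clear.

In Strategy 1, distinct issued coins correspond to disjoint sets of codewords, because the tags are prefix-free. By the distance of $\ecc$, their moves sum to at least $(1-\gamma)M/2$. So any two coins, blank or not, advance by at least $\rho M/2$ in total. Thus $p_1+p_2$ and $p_*$ each grow by at least $\rho M/2$, which gives the first bound. For the second, already before the chunk we had $p_1+p_2+p_3\ge p_1+p_2+p_*-M\ge\rho(t-1)M-M$.

In Strategy 2 we start with $p_3+M<p_*$, so the three lowest coins after the chunk all took part in the minigame. By Lemma~\ref{lem:mini}, any two of them advanced by at least $2\rho M/3$ in total, and hence the three advanced by at least $\rho M$. Since $p_*$ grows by $\rho M/3$, both sums grow by at least $\rho M$.
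\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
Each tree has fewer than $N$ queries to a record of length $O_\epsilon(\log\frac1\delta)$, so it takes $O_\epsilon(\log\log\frac1\delta)$ bits to describe. All other feedback takes $O_\epsilon(1)$ bits, and every step runs in polynomial time.

We claim that all coins but at most one end at position at least $(\frac13-5\gamma)n$. Let $t\ge1$ be the number of chunks that use Strategy 1 or 2. After these chunks $p_3\le n/3+M$, so Lemma~\ref{lem:three} gives
\[
p_1+p_2\ge\rho tM-3M-n/3.
\]
If $t=1/\gamma$, the right side is $(\frac23-9\gamma)n$ and the claim follows. Otherwise all coins except the two lowest are already at $n/3$ or beyond. If one of those two is blank, it is at $p_*\ge p_3\ge n/3$ as well. If both are issued, their sum grows by $M$ in each remaining chunk and reaches at least $(\frac23-9\gamma)n$. This proves the claim.

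With at most $(\frac13-\epsilon)n$ errors, the bounds of Lemma~\ref{lem:owner} are at most $(\frac13-6\gamma)n$. Since there are at least three blank coins, Alice must own a coin, and it is the unique lowest one. With probability at least $1-\delta$ its message is $x$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section the message is uniformly random. A \emph{sender} is a message together with a value of Alice's randomness, so the symbols of a sender are determined by the feedback.

\subsection{Confusing Two Senders}

A \emph{$(Q,h,p)$-push} for the last $n'$ symbols is a randomized rule that, at each time, reads the current symbols of $Q$ senders and outputs a symbol. For any $Q$ senders, with probability at least $p$ over the randomness of the rule, the following must hold: whatever the feedback, at least two senders end within distance $h$ of the output.

\begin{lemma}\label{lem:push}
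The following pushes exist.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For every $q$, a $(2,\lceil n'/2\rceil,1)$-push.
\item For $q=2$, a $(3,\lceil n'/3\rceil,1)$-push.
\item For $q=2$, $\epsilon>0$ and at most $\zeta\ge1$ bits of feedback, a $(Q,(\frac14+\frac\epsilon2)n'+1,Q^{-2})$-push, where $\log Q=t\zeta2^\zeta$ and $t=\lceil1/\epsilon\rceil+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), copy the two senders alternately.

Part (ii) is Berlekamp's attack~\cite{Ber64}. Output the majority bit until two senders have reached distance $h=\lceil n'/3\rceil$. If this never happens, we are done. Each step costs at most one sender. So if it happens at time $s$, the second of the two is at distance exactly $h$, and the remaining sender is at distance at most $s-2h$. From then on copy the second. The remaining sender ends at distance at most $n'-2h\le h$.

For (iii) we follow~\cite{GGZ23}. We claim that some two senders are within distance $(\frac12+\epsilon)n'$ under every feedback string. If not, color each pair by a feedback string under which it is farther apart. Theorem~\ref{thm:ramsey} then gives $t$ binary words with all pairwise distances above $(\frac12+\epsilon)n'$. But counting disagreements in each coordinate shows that their average distance is at most $\frac{t}{2(t-1)}n'$, a contradiction. The rule picks a uniformly random pair of senders. It copies them where they agree, and sides with each in turn where they disagree.
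\end{proof}

Suppose that, before the last $n'$ symbols, Eve passes each symbol independently through a noisy channel fixed in advance. Let $V$ be the received symbols and the feedback up to that time. Draw $Q$ senders independently from the conditional law of the true sender given $V$. Let $\mathcal G$ be the event that their messages are distinct and that each is within distance $\tau n-h$ of the symbols received so far.

\begin{lemma}\label{lem:confuse}
Given a $(Q,h,p)$-push, Eve can make Bob fail with probability at least $p\Pr[\mathcal G]/Q$ while making at most $\tau n$ errors.
\end{lemma}

\begin{proof}
First let Eve ignore her error budget. After seeing $V$, she samples $Q-1$ senders from the conditional law, inserts the true sender at a uniformly random index, and runs the push. She can do this because the rule reads only current symbols.

The probability of any value of $V$ factors into a term that depends on the true sender and a term that depends on Bob's randomness. These two are therefore independent given $V$. It follows that the true index is independent of $V$, the list of senders, Bob's randomness and the rule's randomness, taken together. These data determine the rest of the execution.

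With probability at least $p\Pr[\mathcal G]$, two senders with distinct messages end within total distance $\tau n$ of the received word. One of them holds a message other than Bob's output, and it is the true sender with probability $1/Q$. In that event Eve has kept within her budget. So an Eve who stops making errors when her budget runs out causes the same failure.
\end{proof}

\subsection{Lower Bound on the Feedback}

\begin{proof}[Proof of Theorem~\ref{thm:bits}]
We may assume that the number $\zeta$ of feedback bits is at least $1$, and that $k\ge2/\epsilon+1$. For fixed randomness Bob has at most $2^n$ outputs, so $n\ge k-1\ge2/\epsilon$. Apply Lemma~\ref{lem:push}(iii) with $n'=n$, so that $h\le(\frac14+\epsilon)n$.

If $Q^2\le2^k$, then $\Pr[\mathcal G]\ge\frac12$, and Lemma~\ref{lem:confuse} gives $\delta\ge1/(2Q^3)$. Hence in every case
\[
t\,4^\zeta\ge\log Q\ge\min\bigl\{\tfrac k2,\ \tfrac13\log\tfrac1{2\delta}\bigr\}\ge\tfrac16\min\bigl\{k,\log\tfrac1\delta\bigr\}.\qedhere
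\]
\end{proof}

\subsection{Optimality of the Rate}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
In case (a) let $\theta=\theta_q$, and in case (b) let $\theta=\frac14$ and $\eta=0$. By discarding messages, assume $|\cM|=\lceil q^{Rn}\rceil$. Eve erases the first $\lfloor\eta n\rfloor$ symbols. If $\tau=0$, then $R>1-\eta$, and counting Bob's possible outputs finishes the proof. So let $\tau>0$.

There are $\alpha\in[0,1-\eta]$ and $\sigma\in[0,1-\frac1q]$ with
\begin{equation}\label{eq:babble}
\alpha\sigma+(1-\eta-\alpha)\theta\le\tau\qquad\text{and}\qquad\alpha(1-H_q(\sigma))<R.
\end{equation}
Indeed, if $\tau\ge(1-\eta)\theta$, take $\alpha=\sigma=0$. Otherwise, in case (a) take $\sigma=\min\{\frac\tau{1-\eta},\sigma_q\}$ and choose $\alpha$ to make the first inequality an equality; then $\alpha(1-H_q(\sigma))=C_q(\tau,\eta)$. In case (b) take $\sigma=\bar\tau/\alpha$ for a minimizer in~\eqref{eq:con}. We may make the first inequality strict, by slightly decreasing $\sigma$ if $\sigma>0$, and otherwise by slightly increasing $\alpha$ if necessary.

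Eve passes the next $\lfloor\alpha n\rfloor$ symbols through a $q$-ary symmetric channel with error probability $\sigma$. For the remaining symbols she uses Lemma~\ref{lem:push}(i) or (ii) in case (a), and Lemma~\ref{lem:push}(iii) with a small enough $\epsilon$ in case (b). Then $Q$ and $p$ are constants, and $\tau n-h\ge\alpha\sigma n+\Omega(n)$. By Lemma~\ref{lem:confuse}, it remains to show that $\Pr[\mathcal G]=\Omega(1)$.

Measure entropy in base $q$. Even with feedback, each use of a memoryless channel conveys at most its capacity~\cite{Sha56}. So $I(x;V)\le\alpha n(1-H_q(\sigma))$, and~\eqref{eq:babble} gives $H(x\mid V)=\Omega(n)$. Let $\mu(V)$ be the conditional probability that $x$ is not among the $Q$ likeliest messages. Then
\[
H(x\mid V)\le1+\log_qQ+\E[\mu]\log_q|\cM|,
\]
so $\E[\mu]=\Omega(1)$. The $Q$ messages are therefore distinct with probability at least $\E[\mu^{Q-1}]\ge(\E\mu)^{Q-1}=\Omega(1)$.

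Each of the $Q$ senders has the same joint law with $V$ as the true sender. By the law of large numbers, all of them are within distance $\tau n-h$ of the received symbols with probability $1-o(1)$. Hence $\Pr[\mathcal G]=\Omega(1)$.
\end{proof}

\begin{thebibliography}{BEKSZ25}

\bibitem[ADL06]{ADL06}
R.~Ahlswede, C.~Deppe, and V.~Lebedev. Non-binary error correcting codes with noiseless feedback, localized errors, or both. In \emph{ISIT}, 2006.

\bibitem[Ber64]{Ber64}
E.~R. Berlekamp. \emph{Block Coding with Noiseless Feedback}. PhD thesis, MIT, 1964.

\bibitem[BEKSZ25]{BEKSZ25}
M.~Braverman, K.~Efremenko, G.~Kol, R.~R. Saxena, and Z.~Zhang. Round-vs-resilience tradeoffs for binary feedback channels. In \emph{ITCS}, 2025.

\bibitem[CJL15]{CJL15}
Z.~Chen, S.~Jaggi, and M.~Langberg. A characterization of the capacity of online (causal) binary channels. In \emph{STOC}, 2015. arXiv:1412.6376.

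\bibitem[DJLS13]{DJLS13}
B.~K. Dey, S.~Jaggi, M.~Langberg, and A.~D. Sarwate. Upper bounds on the capacity of binary channels with causal adversaries. \emph{IEEE Transactions on Information Theory}, 59(6), 2013. arXiv:1204.2587.

\bibitem[ES35]{ES35}
P.~Erd\H{o}s and G.~Szekeres. A combinatorial problem in geometry. \emph{Compositio Mathematica}, 2, 1935.

\bibitem[GN93]{GN93}
P.~Gemmell and M.~Naor. Codes for interactive authentication. In \emph{CRYPTO}, 1993.

\bibitem[GGZ23]{GGZ23}
M.~Gupta, V.~Guruswami, and R.~Y. Zhang. Binary error-correcting codes with minimal noiseless feedback. In \emph{STOC}, 2023. arXiv:2212.05673.

\bibitem[Gur03]{Gur03}
V.~Guruswami. List decoding with side information. In \emph{CCC}, 2003.

\bibitem[HKV15]{HKV15}
B.~Haeupler, P.~Kamath, and A.~Velingker. Communication with partial noiseless feedback. In \emph{APPROX/RANDOM}, pages 881--897, 2015.

\bibitem[JPZBJ22]{JPZBJ22}
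P.~Joshi, A.~Purkayastha, Y.~Zhang, A.~J. Budkuley, and S.~Jaggi. On the capacity of additive AVCs with feedback. In \emph{ISIT}, pages 504--509, 2022.

\bibitem[KN97]{KN97}
E.~Kushilevitz and N.~Nisan. \emph{Communication Complexity}. Cambridge University Press, 1997.

\bibitem[Lan04]{Lan04}
M.~Langberg. Private codes or succinct random codes that are (almost) perfect. In \emph{FOCS}, 2004.

\bibitem[LW94]{LW94}
N.~Littlestone and M.~K. Warmuth. The weighted majority algorithm. \emph{Information and Computation}, 108(2), 1994.

\bibitem[NSS06]{NSS06}
M.~Naor, G.~Segev, and A.~Smith. Tight bounds for unconditional authentication protocols in the manual channel and shared key models. In \emph{CRYPTO}, 2006.

\bibitem[Plo60]{Plo60}
M.~Plotkin. Binary codes with specified minimum distance. \emph{IRE Transactions on Information Theory}, 6(4), 1960.

\bibitem[RJLP23]{RJLP23}
E.~Ruzomberka, Y.~Jang, D.~J. Love, and H.~V. Poor. Adversarial channels with $O(1)$-bit partial feedback. arXiv:2305.14541, 2023.

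\bibitem[Sha56]{Sha56}
C.~E. Shannon. The zero error capacity of a noisy channel. \emph{IRE Transactions on Information Theory}, 2(3), 1956.

\bibitem[SW92]{SW92}
J.~Spencer and P.~Winkler. Three thresholds for a liar. \emph{Combinatorics, Probability and Computing}, 1(1), 1992.

\bibitem[Zig76]{Zig76}
K.~Sh. Zigangirov. On the number of correctable errors for transmission over a binary symmetrical channel with feedback. \emph{Problems of Information Transmission}, 12(2), 1976.

\end{thebibliography}
\end{document}
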